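# Additive elimination for $\mathbb F_q((t^{\mathbb Q}))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Anscombe and Boissonneau, every definable set in the Hahn field $\mathbb F_q((t^{\mathbb Q}))$ is described by the solvability of polynomial equations in one unknown. They ask whether additive polynomials suffice. We show that equations $P(y)=b$ with $P$ additive suffice if and only if $q=2$. For $q>2$ we give an explicit counterexample, which remains valid when parameters and angular components are allowed. For every $q$, elimination holds if an additive equation is accompanied by an additive inequation. The positive results extend, relative to the value group, to all tame fields of positive characteristic with finite residue field. The main tool is that every subfield of such a field lies in a smallest tame subfield.

## 0. Statement of the problem.

Fix a prime $p$ and a power $q$ of $p$. We denote by $\mathbb K_q=\mathbb F_q((t^{\mathbb Q}))$ the field of series $\sum a_\gamma t^\gamma$, $a_\gamma\in\mathbb F_q$, with well-ordered support in $\mathbb Q$. For a non-zero series $f$, the least exponent is $v(f)$ and the corresponding coefficient is $\operatorname{ac}(f)$.

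This is a basic example of a tame valued field. Kuhlmann proved Ax–Kochen–Ershov theorems for tame fields [K16], and Lisinski proved that $\mathbb K_q$ is decidable with a constant for $t$ [L]. The field $\mathbb K_q$ does not eliminate quantifiers, even with $v$ and $\operatorname{ac}$ in the language. However, we have

**Theorem 0.1.** (Anscombe, Boissonneau; [AB], Theorem 2.) In $\mathbb K_q$, every formula $\varphi(x)$ of the language of rings is equivalent to a formula $\exists y\ f(x,y)=0$, where $f$ is a polynomial with integer coefficients.

Here and below $x$ is a tuple of field variables and $y$ is a single variable.

**0.2.** A polynomial is *additive* if it has the form $a_0y+a_1y^p+\dots+a_ny^{p^n}$. Such polynomials govern wild ramification. For example, by a theorem of Pop, a minimal purely wild extension of a henselian field of characteristic $p$ is generated by a solution of $P(y)=b$ with $P$ additive (see [K06]). This leads to

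**Question 0.3.** ([AB], Question 5.8.) Does $\mathbb K_q$ admit elimination down to the additive fragment of the language of rings?

A quantifier can be restricted to additive polynomials in more than one way, and the answer depends on the choice. We therefore fix our own terminology. Let $P,Q\in\mathbb F_p[x,y]$ be additive in $y$, and let $b\in\mathbb F_p[x]$. An *affine formula* is

$$\exists y\quad P(x,y)=b(x),\tag{0.3.1}$$

and a *kernel formula* is

$$\exists y\quad P(x,y)=0\ \wedge\ Q(x,y)\ne0.\tag{0.3.2}$$

A *positive combination* of formulas is one formed with $\wedge$ and $\vee$.

**Theorem 0.4.** Consider formulas of the language of valued fields, with free variables in the field.

(a) In $\mathbb K_2$, every formula is equivalent to a positive combination of affine formulas.

(b) For $q>2$, some formula of the language of rings is not equivalent in $\mathbb K_q$ to any Boolean combination of affine formulas.

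(c) For every $q$, every formula is equivalent in $\mathbb K_q$ to a positive combination of kernel formulas.

We also settle the neighbouring variants. Part (b) remains true if we allow parameters, angular components, systems of affine equations, and kernel formulas with $Q=y$ (Theorem 5.1). For no $q$ is it enough to use polynomials of bounded degree together with additive polynomials having constant coefficients (Proposition 6.1).

Parts (a) and (c) hold more generally. Let $\mathcal T_q$ be the class of non-trivially valued tame fields of characteristic $p$ with residue field $\mathbb F_q$. A *value formula* is a formula $\psi(v(f_1(x)),\dots,v(f_m(x)))$, where $f_i\in\mathbb F_p[x]$ and $\psi$ belongs to the language of ordered abelian groups with $\infty$.

**Theorem 0.5.** Uniformly in $\mathcal T_q$, every formula $\varphi(x)$ is equivalent to a positive combination of value formulas and kernel formulas. For $q=2$, affine formulas can be used instead of kernel formulas.

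The corresponding result with arbitrary polynomials in $y$ is [AB], Theorem 1. Our proof rests on an algebraic statement.

**Theorem 0.6.** (a) Let $K\in\mathcal T_q$ and let $F$ be a subfield of $K$. Among the tame subfields of $K$ containing $F$ there is a smallest one. It is algebraic over $F$, and we call it the *tame hull* of $F$ in $K$.

(b) Let $K_1,K_2\in\mathcal T_q$ contain $F$. The two tame hulls are isomorphic over $F$ if and only if every equation $P(y)=b$ over $F$, with $P$ additive, which is solvable in $K_1$ is solvable in $K_2$.

Maximal purely wild extensions of a henselian field need not be isomorphic to each other [KPR], so the tame hull depends on $K$. Part (b) describes this dependence.

**Structure of the paper.** Section 1 contains definitions and the results that we quote. In Section 2 we show that affine equations determine a Sylow $p$-subgroup of a Galois group. In Section 3 we construct the tame hull from centralizers of this subgroup and prove Theorem 0.6. In Section 4 we prove Theorems 0.5 and 0.4 (a), (c). The counterexample is in Section 5. In the Appendix we treat bounded degrees and constant coefficients, and state some further problems.

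## 1. Definitions.

**1.1.** We use ramification theory as in [EP], Chapter 5. The ramification group of a henselian field of characteristic $p$ is the unique Sylow $p$-subgroup of its inertia group. The field is *tame* if it is perfect and its ramification group is trivial. Hahn fields over $\mathbb F_q$ with divisible value group are tame.

Let $L$ be tame with finite residue field. Let $\Omega$ be its algebraic closure and $I$ its inertia group. There is an isomorphism

$$I\longrightarrow \operatorname{Hom}(v\Omega/vL,\ \overline{\mathbb F}_p^{\,*}),\qquad g\longmapsto\big(v(a)\mapsto\operatorname{res}(g(a)/a)\big).\tag{1.1.1}$$

The Galois group acts on $I$ by conjugation through its action on roots of unity. In particular, all closed subgroups of $I$ are normal, and an element inducing $a\mapsto a^q$ on $\overline{\mathbb F}_p$ acts on $I$ by $g\mapsto g^q$.

We need two results of Kuhlmann, stated in the form in which we use them.

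**Theorem 1.2.** ([K16], Lemma 3.7 and Theorem 7.1.)

(a) Let $K$ be tame of characteristic $p$ with finite residue field, and let $L$ be a relatively algebraically closed subfield. Then $L$ is tame, it has the same residue field, and $vK/vL$ is torsion-free.

(b) Let $K_1,K_2\in\mathcal T_q$ have a common tame valued subfield $L$ with residue field $\mathbb F_q$. Suppose that the groups $vK_i/vL$ are torsion-free and that $vK_1$, $vK_2$ are elementarily equivalent over $vL$. Then the valued fields $K_1$, $K_2$ are elementarily equivalent over $L$.

**1.3.** Let $F$ be a field of characteristic $p$, $\Omega$ its algebraic closure, and $G=\operatorname{Aut}(\Omega/F)$. Closed subgroups of $G$ correspond to perfect intermediate fields. Let

$$\kappa:G\longrightarrow\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_p)=\widehat{\mathbb Z}$$

be the restriction map. We write $\langle g\rangle$ for the closed subgroup generated by $g$. A *pro-$p'$ group* is a profinite group of order prime to $p$. We recall that

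$$\text{every closed pro-$p$ subgroup of $G$ is a free pro-$p$ group}\tag{1.3.1}$$

([S], II.2.2).

**Definition 1.4.** A valuation of $\Omega$ is *admissible* if its residue field is algebraic over $\mathbb F_p$. We then identify this residue field with $\overline{\mathbb F}_p\subset\Omega$. A closed subgroup $H\subset G$ is *tame* if it preserves an admissible valuation, $\kappa(H)$ is open, and $H\cap\ker\kappa$ is a pro-$p'$ group.

Equivalently, the fixed field $\Omega^H$ is tame with finite residue field. Its inertia group is $H\cap\ker\kappa$. If $S$ is a Sylow $p$-subgroup of a tame group $H$, then

$$\kappa\text{ maps $S$ isomorphically onto the Sylow $p$-subgroup of $\kappa(H)$, so }S\cong\mathbb Z_p.\tag{1.4.1}$$

**1.5.** Let $K\in\mathcal T_q$ contain $F$, and let $L$ be the relative algebraic closure of $F$ in $K$. We embed $L$ in $\Omega$ over $F$ and put $H=\operatorname{Aut}(\Omega/L)$. By Theorem 1.2 (a), $H$ is tame and $\kappa(H)=\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_q)$. A change of the embedding replaces $H$ by a conjugate. For two such fields $K_1,K_2$ we write $L_i,H_i$.

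## 2. Affine equations and Sylow subgroups.

An *affine equation* over $F$ is an equation $P(y)=b$, where $P\in F[y]$ is additive and $b\in F$. A *module* is a finite $\mathbb F_p$-vector space with a continuous action of $G$. The following dictionary is classical.

**Lemma 2.1.** Let $F$ be infinite and let $\lambda:V\to U$ be a homomorphism of modules.

(a) There are additive $P,Q\in F[y]$ such that, for every closed $H\subset G$, the conditions $P(y)=0$, $Q(y)\ne0$ have a solution in $\Omega^H$ if and only if $\lambda(V^H)\neq0$.

(b) Let $U=\mathbb F_p$ with trivial action, and let $\lambda$ be surjective. There is an affine equation over $F$ which, for every closed $H$, is solvable in $\Omega^H$ if and only if $\lambda(V^H)\ne0$.

**Proof.** By Galois descent, the $F$-space $X$ of equivariant additive maps $V\to F^{\rm sep}$ spans $\operatorname{Hom}(V,F^{\rm sep})$ over $F^{\rm sep}$. Hence for each non-zero $u\in V$ the maps vanishing at $u$ form a proper subspace of $X$. Since $F$ is infinite, some $\iota\in X$ is injective. Put

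$$P(y)=\prod_{u\in V}(y-\iota u),\qquad Q(y)=\prod_{u\in\ker\lambda}(y-\iota u).$$

The roots of each polynomial form a finite Galois-stable subgroup of $F^{\rm sep}$. So $P$ and $Q$ are additive and belong to $F[y]$. This proves (a).

In (b), the element $b=Q(\iota u)$ is the same for all $u$ with $\lambda(u)=1$, hence $b\in F$. The solutions of $Q(y)=b$ are exactly these elements $\iota u$. $\square$

**Proposition 2.2.** Let $K_1,K_2\in\mathcal T_q$ contain $F$. The following are equivalent.

(i) Every affine equation over $F$ which is solvable in $K_1$ is solvable in $K_2$.

(ii) After a conjugation in $G$, the groups $H_1$ and $H_2$ have a common Sylow $p$-subgroup.

**Proof.** If $F$ is finite, then $L_1=L_2=\mathbb F_q$ and both statements hold. Let $F$ be infinite.

Assume (i), and let $S_2$ be a Sylow $p$-subgroup of $H_2$. For an open subgroup $G'\supset H_1$, apply Lemma 2.1 (b) to the sum of coordinates

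$$\lambda:\mathbb F_p[G/G']\longrightarrow\mathbb F_p.$$

The group $H_1$ fixes a basis vector, so the corresponding equation is solvable in $K_1$, and hence in $K_2$. Thus $H_2$ has an orbit in $G/G'$ of cardinality prime to $p$, and $S_2$ has a fixed point in this orbit.

Therefore the closed set $\{g\in G: g^{-1}S_2g\subset G'\}$ is non-empty. The groups $G'$ form a filtered family with intersection $H_1$. By compactness, $g^{-1}S_2g\subset H_1$ for some $g$. Since $\kappa(H_1)=\kappa(H_2)$, this is a Sylow subgroup of $H_1$ by (1.4.1).

Conversely, let $S$ be a common Sylow subgroup. Let $y\in K_1$ satisfy $P(y)=b$, where we may assume $P\ne0$. Then $y\in L_1$, so $S$ fixes $y$. The $H_2$-orbit of $y$ therefore has cardinality prime to $p$. The average of this orbit is a solution in $L_2$. $\square$

## 3. The tame hull.

In 3.1–3.3, $H$ is a tame subgroup of $G$, $v$ is an admissible valuation preserved by $H$, and $S$ is a Sylow $p$-subgroup of $H$. We begin with a variant of F. K. Schmidt's uniqueness theorem for henselian valuations.

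**Lemma 3.1.** An open subgroup $S'$ of $S$ preserves only one admissible valuation of $\Omega$, up to equivalence.

**Proof.** Let $M=\Omega^{S'}$ and $k=M\cap\overline{\mathbb F}_p$. The absolute Galois group of $k$ is $\kappa(S')\cong\mathbb Z_p$. Hence there is $c\in k$ such that $y^p-y=c$ has no solution in $k$.

Suppose that $S'$ preserves two different admissible valuations $w_1,w_2$. Each is the only extension of its restriction to $M$, so they differ on $M$. By symmetry, we may assume that some $a\in M$ satisfies $w_1(a)\ge0>w_2(a)$. The $w_1$-residue of $a$ lies in a finite field. Replacing $a$ by $a^{p^m}-a$ for a suitable $m$, we get $w_1(a)>0>w_2(a)$.

Consider the equation

$$y^p-y=\frac{c}{1+a}.$$

Its right side has $w_2$-residue $0$, so exactly one root has $w_2$-residue $0$. This root is fixed by $S'$. Its $w_1$-residue then lies in $k$ and solves $y^p-y=c$, a contradiction. $\square$

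**Definition 3.2.** Let $Z_j$ be the centralizer of $S^{p^j}$ in $G$, for $j\ge0$. We denote by $Z(S)$ the closure of the increasing union $\bigcup_j Z_j$.

This group does not change when $S$ is replaced by an open subgroup.

**Proposition 3.3.** The group $Z=Z(S)$ is tame, preserves $v$, and contains every tame subgroup of $G$ which contains $S$.

**Proof.** First we show that $H\subset Z$. Lift a topological generator of $\kappa(H)$ to $h\in H$. By (1.4.1), the $p$-part of $\langle h\rangle$ is a Sylow subgroup of $H$. After conjugating $h$ in $H$, we may assume that it is $S$. Then $h\in Z_0$.

The group $H$ is topologically generated by $h$ and the Sylow $\ell$-subgroups $I_\ell$, $\ell\ne p$, of its abelian inertia group. By 1.1, $S$ acts on $I_\ell$ through a homomorphism $S\to\mathbb Z_\ell^*$. Since $S$ is a pro-$p$ group, the image is finite. So $I_\ell\subset Z_j$ for large $j$, and $H\subset Z$.

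If a tame group $H'$ contains $S$, then $S$ is open in a Sylow subgroup $S''\cong\mathbb Z_p$ of $H'$. The above argument gives $H'\subset Z(S'')=Z$.

For $g\in Z_j$, the valuation $v\circ g$ is admissible and is preserved by $S^{p^j}$. By Lemma 3.1, $g$ preserves $v$. The stabilizer of $v$ is closed, so $Z$ preserves $v$. Also $\kappa(Z)$ is open, because it contains $\kappa(H)$.

It remains to show that $Z\cap\ker\kappa$ is a pro-$p'$ group. Put $N_j=Z_j\cap\ker\kappa$, and let $r\in N_j$ generate a pro-$p$ group. Then $r$ and $S^{p^j}$ generate a non-trivial abelian pro-$p$ group. By (1.3.1), this group is isomorphic to $\mathbb Z_p$. A non-zero continuous homomorphism $\mathbb Z_p\to\widehat{\mathbb Z}$ is injective, so $\kappa(r)=1$ implies $r=1$. Hence each $N_j$ is a pro-$p'$ group, and so is the closure $N_\infty$ of their union.

The groups $\kappa(Z_j)$ increase and contain the open subgroup $\kappa(H)$. So they are constant for $j\ge j_0$, and for these $j$ we have $Z_j=N_jZ_{j_0}$. Passing to the closure gives $Z=N_\infty Z_{j_0}$, whence $Z\cap\ker\kappa=N_\infty$. $\square$

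**3.4. Proof of Theorem 0.6.** (a) Take $L,H$ from 1.5 and put $W=\Omega^{Z(S)}$. By Proposition 3.3, $W$ is a tame valued subfield of $L$.

Let $T$ be a tame field with $F\subset T\subset K$. By Theorem 1.2 (a), $T\cap L$ is tame. Its group contains $H\supset S$, so it is contained in $Z(S)$. Hence $W\subset T$.

(b) If the condition on affine equations holds, Proposition 2.2 allows us to choose the embeddings so that $H_1,H_2$ have a common Sylow subgroup $S$. Both hulls are then $\Omega^{Z(S)}$.

Conversely, if the hulls are isomorphic, we can choose the embeddings so that $H_1,H_2$ lie in one tame group $Z$. After a conjugation in $Z$, their Sylow subgroups lie in the same Sylow subgroup of $Z$. They have the same image under $\kappa$, so they coincide by (1.4.1). Now apply Proposition 2.2. $\square$

## 4. Elimination.

It remains to recover $L$ from the tame hull. We shall see that, once the value group is known, the ambiguity lies in an abelian group killed by $q-1$.

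**Proposition 4.1.** Let $K_1,K_2\in\mathcal T_q$ have a common valued subfield $F$. Assume the following.

(i) For all $f\in F^*$ and $n\ge1$, the value $v(f)$ is divisible by $n$ in $vK_1$ if and only if it is divisible by $n$ in $vK_2$.

(ii) Every affine equation over $F$ which is solvable in $K_1$ is solvable in $K_2$.

(iii) If $q>2$, the same holds for the systems $P(y)=0$, $Q(y)\neq0$, where $P,Q\in F[y]$ are additive.

Then the valued fields $L_1,L_2$ are isomorphic over $F$.

**Proof.** For finite $F$ we have $L_1=L_2=\mathbb F_q$, so let $F$ be infinite.

By (ii) and Proposition 2.2, we may assume that $H_1,H_2$ have a common Sylow subgroup $S$. By Lemma 3.1, the valuations of $L_1,L_2$ extend to the same valuation $v$ of $\Omega$. Both groups lie in $Z=Z(S)$, which preserves $v$. It is therefore enough to prove that they are conjugate in $Z$.

Put $I=Z\cap\ker\kappa$. By Theorem 1.2 (a), $vL_i$ is the relative divisible hull of $vF$ in $vK_i$. So (i) gives $vL_1=vL_2$ inside $v\Omega$. By (1.1.1), the groups $H_1\cap I$ and $H_2\cap I$ coincide. We denote this group by $J$; it is normal in $Z$.

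Choose $h_i\in H_i$ inducing $a\mapsto a^q$ on $\overline{\mathbb F}_p$. Then $H_i=J\langle h_i\rangle$. Put

$$Z^0=I\rtimes\langle h_1\rangle,\qquad B=I/(J\,I^{q-1}).$$

The group $Z^0$ consists of the elements of $Z$ acting trivially on $\mathbb F_q$. It is normal in $Z$ with finite cyclic quotient. Since $h_1$ acts trivially on $B$, the projection $I\to B$ extends to a continuous homomorphism

$$\beta:Z^0\longrightarrow B,\qquad \beta(H_1)=1.$$

Suppose that

$$\beta(z^{-1}h_2z)=1\quad\text{for some }z\in Z.\tag{4.1.1}$$

Then, for some $j\in J$ and $u\in I$,

$$z^{-1}h_2z=j\,u^{1-q}h_1=j\,uh_1u^{-1}.$$

Hence $z^{-1}H_2z=uH_1u^{-1}$, as required.

For $q=2$ the group $B$ is trivial, and the proof is finished. Let $q>2$, and assume that (4.1.1) fails.

**Lemma 4.1.2.** There is a continuous character $\psi:Z^0\to\mathbb F_q^*$, trivial on $H_1$, such that $\psi(z^{-1}h_2z)\ne1$ for all $z\in Z$.

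**Proof.** Let $z_0$ generate $Z/Z^0$, and write $z_0^{-1}h_2z_0=uh_2$ with $u\in I$. The group $\langle u\rangle$ is normal in $Z$, and conjugation by $Z^0$ does not change $\beta$. So all elements $\beta(z^{-1}h_2z)$ lie in the coset $\beta(h_2)C$ of the finite cyclic group $C=\langle\beta(u)\rangle$. None of them is $1$.

If $\beta(h_2)\notin C$, take a character of $B$ which is trivial on $C$ and non-trivial on $\beta(h_2)$. If $\beta(h_2)\in C$, take a character of $B$ which is injective on $C$. Since $B$ is killed by $q-1$, we can take the values in $\mathbb F_q^*$. Compose this character with $\beta$. $\square$

Choose an open normal subgroup $N$ of $G$ with $N\cap Z\subset\ker\psi$. We extend $\psi$ to the open subgroup $G'=Z^0N$ by making it trivial on $N$. Put $S'=S\cap N$.

**Lemma 4.1.3.** Let $G''$ be an open subgroup with $H_1\subset G''\subset\ker\psi$. There is $g\in G$ such that

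$$g^{-1}S'g\subset G''\qquad\text{and}\qquad\psi\big(g^{-1}H_2g\cap G'\big)=1.\tag{4.1.4}$$

**Proof.** Let $G'$ act on the additive group $\mathbb F_q$ by multiplication by $\psi$. Consider the homomorphism of modules

$$\lambda:\mathbb F_p[G/G'']\longrightarrow \mathbb F_p[G]\otimes_{\mathbb F_p[G']}\mathbb F_q,\qquad gG''\longmapsto g\otimes1.$$

The basis vector $G''$ is fixed by $H_1$ and has non-zero image. By Lemma 2.1 (a) and (iii), some $H_2$-invariant vector has non-zero image. So this is true of the sum over the $H_2$-orbit of some coset $gG''$.

Put $A=g^{-1}H_2g\cap G'$ and $A''=g^{-1}H_2g\cap G''$. The component of the image in the summand $g\otimes\mathbb F_q$ is

$$g\otimes\sum_{a\in A/A''}\psi(a).$$

All other non-zero components are $H_2$-translates of this one, so the displayed sum is non-zero. The sum of the elements of a non-trivial subgroup of $\mathbb F_q^*$ is $0$. Hence $\psi(A)=1$, and the index $[A:A'']$ is prime to $p$.

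The pro-$p$ group $g^{-1}S'g$ lies in $A$, because $S\subset H_2$ and $N$ is normal. It therefore fixes some coset $aA''$ with $a\in A$. The element $ga$ satisfies (4.1.4). $\square$

Both conditions in (4.1.4) are closed in $g$; the second depends only on $gN$. The groups $G''$ form a filtered family with intersection $H_1$. By compactness, there is $g$ satisfying the second condition and such that $g^{-1}S'g\subset H_1$.

Multiplying $g$ on the right by an element of $H_1$ preserves the second condition. So we may assume that $g^{-1}S'g\subset S$. The map $\kappa$ is invariant under conjugation and injective on $S$, hence $g$ centralizes $S'$. Thus $g\in Z$.

Now $g^{-1}h_2g$ belongs to $Z^0\subset G'$, so $\psi(g^{-1}h_2g)=1$. This contradicts Lemma 4.1.2, and the proposition is proved. $\square$

**4.2.** Affine formulas are positive combinations of kernel formulas. Indeed, (0.3.1) is equivalent to

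$$\exists y\,(by=0\wedge y\ne0)\ \vee\ \exists y\,(P^p-b^{p-1}P=0\wedge P\ne0).$$

The first formula says that $b=0$. The second says that $b\neq0$ and that $P$ takes a value in $\mathbb F_p^*\,b$.

Also, $f=0$ and $f\ne0$ are equivalent to the affine formulas $\exists y\ (0=f)$ and $\exists y\ (fy=1)$.

**4.3. Proof of Theorem 0.5.** The class $\mathcal T_q$ is elementary ([K16], Section 7). Let $\Delta$ be the set of positive combinations named in the theorem, formed with affine formulas if $q=2$ and with kernel formulas if $q>2$. By 4.2, it is enough to show that every formula is equivalent to a member of $\Delta$.

By the usual compactness criterion ([TZ], Lemma 3.1.1), this follows from the next assertion. Let $a_i$ be tuples in $K_i\in\mathcal T_q$, and suppose that every formula of $\Delta$ true of $a_1$ is true of $a_2$. Then $a_1,a_2$ satisfy the same formulas.

The set $\Delta$ expresses $f=0$ and $f\ne0$, and value formulas are closed under negation. So $a_1\mapsto a_2$ identifies $\mathbb F_p(a_1)$ and $\mathbb F_p(a_2)$ with one valued field $F$, and $vK_1$, $vK_2$ are elementarily equivalent over $vF$. This gives condition (i) of Proposition 4.1. Conditions (ii) and (iii) follow by clearing denominators.

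Hence we may identify $L_1$ and $L_2$ with one valued field $L$. Every element of $vL$ is the unique solution of an equation $n\gamma=\delta$ with $\delta\in vF$. So $vK_1$, $vK_2$ are elementarily equivalent over $vL$. By Theorem 1.2, $K_1$ and $K_2$ are elementarily equivalent over $L$. $\square$

**4.4. Proof of Theorem 0.4 (a), (c).** Divisible ordered abelian groups eliminate quantifiers. So in $\mathbb K_q$ every value formula is a positive combination of conditions

$$f=0,\qquad f\ne0,\qquad v(f)\ge v(g),\qquad v(f)<v(g).$$

By 4.2 and Theorem 0.5, it remains to express the last two by affine formulas. We use a variant of the definitions of the valuation ring in [F] and [AB], Section 3.

The equation $y^q-y=c$ is solvable if $v(c)>0$, by Hensel's lemma. It is not solvable if $v(c-1)>0$, since the residue field is $\mathbb F_q$. Put $u=f^q-fg^{q-1}$. If $g\neq 0$ and $v(f)\ge v(g)$, then $v(u)>v(g^q)$. If $v(f)<v(g)$, then $v(u)<v(g^q)$. Therefore

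$$v(f)\ge v(g)\iff\exists y\ \ (u+g^q)(y^q-y)=u,$$

$$v(f)<v(g)\iff f\ne0\ \wedge\ \exists y\ \ (u+g^q)(y^q-y)=g^q.$$

Both equivalences also hold for $f=g=0$. $\square$

## 5. Counterexample for $q>2$.

We consider the formula

$$\Phi(x):\qquad\exists u\,\exists y\ \ \big(x=u^{(q-1)^2}\ \wedge\ y^q-y=u^{q-1}-1\big)$$

in one variable $x$. The following theorem contains Theorem 0.4 (b).

**Theorem 5.1.** Let $q>2$. In $\mathbb K_q$, the formula $\Phi$ is not equivalent to any Boolean combination of formulas of the following kinds, where $f,g,b_i$ and the coefficients of the additive polynomials $P,P_{ij}$ lie in $\mathbb K_q[x]$:

(A) $v(f)\le v(g)$, and $\operatorname{ac}(f)=a$ for $a\in\mathbb F_q^*$;

(B) $\exists y_1\dots\exists y_m\ \bigwedge_i\ \sum_jP_{ij}(y_j)=b_i$;

(C) $\exists y\ (P(y)=0\wedge y\ne0)$.

**Proof.** Let $\Gamma=\mathbb Q\times\mathbb Q$, ordered lexicographically, and let $K^\sharp$ be the Hahn field over $\mathbb F_q$ with value group $\Gamma$. We write its monomials as $s^\gamma t^\delta$, where $v(s)>v(t^\delta)$ for all $\delta$. By Theorem 1.2 (b), $K^\sharp$ is an elementary extension of $\mathbb K_q$.

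In both fields, a non-zero $f$ has $\operatorname{ac}(f)=a$ if and only if $f/a$ is a $(q-1)$-th power. So an equivalence as in the statement would also hold in $K^\sharp$.

For $c\in\mathbb F_q^*$ put

$$x_c=(s^{-1}+c)^{q-1}.$$

We show that $\Phi(x_c)$ depends on $c$, while the truth values of the formulas (A), (B), (C) at $x_c$ do not. For (A) this is clear: the leading term of $f(x_c)$ depends only on the degree and the leading coefficient of the polynomial $f$.

**Lemma 5.2.** $\Phi(x_c)$ holds if and only if $c=1$.

**Proof.** The $(q-1)$-th roots of $x_c$ are $\zeta(s^{-1}+c)$, $\zeta\in\mathbb F_q^*$. Exactly one of them is a $(q-1)$-th power, namely $s^{-1}+c$. So $\Phi(x_c)$ means that $y^q-y=s^{-1}+c-1$ is solvable.

The constant term of $y^q-y$ is always $0$, so $c=1$ is necessary. For $c=1$, Abhyankar's series $y=\sum_{i\ge1}s^{-1/q^i}$ is a solution (cf. [A]). $\square$

**Lemma 5.3.** The elements $x_1$ and $x_c$ satisfy the same formulas (B).

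**Proof.** Let $k'$ be the union of the fields $\mathbb F_{q^m}$ with $p\nmid m$, and let $K'$ be the Hahn field over $k'$ with value group $\Gamma$. The normalized traces $m^{-1}\operatorname{Tr}_{\mathbb F_{q^m}/\mathbb F_q}$ define a projection $k'\to\mathbb F_q$. Applied to coefficients, it gives a $K^\sharp$-linear projection $K'\to K^\sharp$ commuting with $p$-th powers. Hence a system (B) over $K^\sharp$ is solvable in $K^\sharp$ if and only if it is solvable in $K'$.

The roots of unity whose order divides a power of $q-1$ form a divisible group. This group lies in $k'$: if a prime $\ell$ divides $q-1$, then the order of $q$ modulo $\ell^n$ is a power of $\ell$. So there is a homomorphism $\chi:\mathbb Q\to k'^*$ with $\chi(1)=c$.

The termwise substitution $s^\gamma t^\delta\mapsto\chi(\gamma)s^\gamma t^\delta$ is an automorphism of $K'$ over $\mathbb K_q$. It takes $x_1$ to $(c^{-1}s^{-1}+1)^{q-1}=x_c$. $\square$

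**Lemma 5.4.** The elements $x_1$ and $x_c$ satisfy the same formulas (C).

**Proof.** Embed $\mathbb K_q(z^{1/n}:n\ge1)$ in $K^\sharp$ in two ways, sending $z^{1/n}$ to the unique $n$-th root with leading coefficient $1$ of $s^{-1}+1$, respectively of $s^{-1}+c$. The two embeddings induce the same valuation, so they extend to its henselization $F$. They take $z^{q-1}$ to $x_1$ and $x_c$.

The field $F$ has residue field $\mathbb F_q$ and divisible value group. Hence, in the notation of 1.3, $\ker\kappa$ is a pro-$p$ group. The groups $H_1,H_2$ attached to the two embeddings by 1.5 therefore map isomorphically onto $\kappa(G)$.

Write $H_i=S_i\times C_i$, where $S_i$ is pro-$p$ and $C_i$ is pro-$p'$. The groups $C_1,C_2$ are complements to $\ker\kappa$ in the same subgroup of $G$. By the Schur–Zassenhaus theorem ([RZ], Section 2.3), they are conjugate.

Let $V$ be the module of roots of a non-zero additive polynomial over $F$. A pro-$p$ group acting on a non-zero finite $\mathbb F_p$-space fixes a non-zero vector. So $V^{H_i}\ne0$ if and only if $V^{C_i}\ne0$, and this does not depend on $i$. $\square$

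Since $q>2$, there is $c\in\mathbb F_q^*$ with $c\ne1$. The theorem follows. $\square$

## 6. Appendix.

The polynomials in Theorem 0.4 have unbounded degrees, and their coefficients depend on $x$. This cannot be avoided, even for $q=2$.

**Proposition 6.1.** Let $N\ge1$, and let $\ell>\max(N,q)$ be a prime. In $\mathbb K_q$, the formula

$$\Psi(x):\qquad\exists y\ \ (y^q-y)^\ell=x$$

is not equivalent to any Boolean combination of formulas of the following kinds, with coefficients in $\mathbb F_q$:

(A) $v(f(x))\le v(g(x))$;

(B) $\exists y\ \theta(x,y)$, where $\theta$ is a Boolean combination of polynomial equations of degree at most $N$ in $y$;

(C) $\exists y\ P(y)=b(x)$, where $P\in\mathbb F_q[y]$ is additive.

**Proof.** Put $z=t^{-1}$, $x=z^\ell$ and $F=\mathbb F_q(x)\subset\mathbb K_q$. Take $L,H$ from 1.5, and extend $v$ to $\Omega$. Since $vL$ is divisible, $H=\langle\sigma\rangle$, where $\sigma$ induces $a\mapsto a^q$ on $\overline{\mathbb F}_p$. The formula $\Psi(x)$ holds in $L$, by Abhyankar's series.

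Let $E\subset\Omega$ be generated by $\overline{\mathbb F}_p$, all elements of degree at most $N$ over $F$, and all solutions of equations $P(y)=b$ with $b\in F$ and $P\in\mathbb F_q[y]$ additive and non-zero. The extension $E/F$ is normal.

The inertia group of $v$ over $F$ contains an element $\rho$ which generates a pro-$\ell$ group and satisfies $\rho(z)=\zeta z$ with $\zeta\ne1$. It fixes the elements of degree at most $N$, since $\ell>N$. It acts on the solutions of each equation $P(y)=b$ by a translation of order dividing $p$, hence trivially. So $\rho$ acts trivially on $E$.

Let $R$ be the ramification group of $v$ over $F$. It fixes $z$ and $\overline{\mathbb F}_p$. For $a\in\overline{\mathbb F}_p$, choose $y_a$ with $y_a^q-y_a=az$, and put

$$e_r(a)=r(y_a)-y_a\in\mathbb F_q\qquad(r\in R).$$

This does not depend on the choice of $y_a$. It is additive in $r$ and in $a$, and $e_{\rho^{-1}r\rho}(a)=e_r(\zeta a)$.

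We have $v(y_{\zeta-1})=v(x)/(\ell q)$, so $F(y_{\zeta-1})/F$ is separable and wildly ramified. Hence $e_r(\zeta-1)\ne0$ for some $r\in R$. The commutator $w=r^{-1}\rho^{-1}r\rho$ lies in $R$, acts trivially on $E$, and satisfies $e_w(1)=e_r(\zeta-1)\ne0$.

The group $\langle\sigma w\rangle$ preserves $v$ and maps isomorphically onto $\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_q)$. So its fixed field $L'$ is tame, with residue field $\mathbb F_q$ and divisible value group. By Theorem 1.2 (b), applied over $\mathbb F_q$, both $L$ and $L'$ are elementarily equivalent to $\mathbb K_q$ over $\mathbb F_q$.

The fields $L$ and $L'$ induce the same valuation on $F$, and $L\cap E=L'\cap E$. So $x$ satisfies the same formulas (A), (B), (C) in both. On the other hand, $z$ is the only $\ell$-th root of $x$ in $L'$, and $\sigma w$ moves every solution of $y^q-y=z$. Hence $\Psi(x)$ is false in $L'$. $\square$

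**6.2. Further research.** We have treated only perfect fields of characteristic $p$ with finite residue field. Section 3 uses the fact that a Sylow $p$-subgroup is isomorphic to $\mathbb Z_p$ and acts faithfully on the constants. For which other residue fields do tame hulls exist? Is there an analog for separably tame fields?

The compactness argument in 4.3 gives no bounds. By Proposition 6.1, the degrees of the additive polynomials needed to express that a polynomial of degree $n$ has a root tend to infinity with $n$. How fast do they grow?
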